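\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\ad}{ad}

\title{Optimal Permutation-Fair Dice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How many faces do \(n\) dice need if they never tie and all \(n!\) orders of
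their rolls are equally likely?  For equal-sided dice, the number of faces
must be divisible by every prime up to \(n\).

We prove that for all large \(n\) this is the only restriction.  The optimum
is therefore exactly the primorial, which is \(e^{(1+o(1))n}\).  If the dice
may differ in size, the optimal size of the largest die is
\(e^{(1/2+o(1))n}\).  The previous upper bound for both problems was
\(2^{O(n\log n)}\).
\end{abstract}

\section{Introduction}

Consider \(n\) dice with \(c_1,\ldots,c_n\) faces, and suppose that no label
is used twice.  Rolling all of them and sorting the results gives a random
permutation of the dice.  The dice are \emph{permutation-fair} if this
permutation is uniformly distributed, and \emph{equal-sided} if
\(c_1=\cdots=c_n\).

Gaven\v{c}iak, Haeupler, and Rozho\v{n}~\cite{ghr} recently constructed
equal-sided permutation-fair dice with \(2^{O(n\log n)}\) faces each.  They
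also showed, by a divisibility argument, that some die always has
\(2^{\Omega(n)}\) faces.  We close this gap and determine the equal-sided
optimum exactly for all large \(n\).

\subsection{Our results}

\paragraph{Equal-sided dice.}
Write \(n\#\) for the product of the primes up to \(n\).  Suppose that
\(n\) permutation-fair dice have \(F\) faces each, and let \(p\leq n\) be
prime.  The \(F^p\) outcomes of any \(p\) dice split evenly among \(p!\)
orders, so \(p\) divides \(F\).  Our main result is that this well-known
condition~\cite{purcell} is also sufficient.

\begin{theorem}[Equal-sided dice (restated as Theorem~\ref{thm:equal})]
\label{thm:intro-equal}
For all sufficiently large \(n\), there are \(n\) permutation-fair dice with
\(F\) faces each if and only if \(F\) is a multiple of \(n\#\).  In
particular, the minimum number of faces is \(n\#=e^{(1+o(1))n}\).
\end{theorem}

\paragraph{Dice of different sizes.}
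Without the equal-sided requirement, each prime \(p\) may skip up to \(p-1\)
of the face counts.  This halves the exponent.  Following~\cite{ghr}, let
\(f(n)\) be the least possible value of \(\max_i c_i\) for \(n\)
permutation-fair dice.

\begin{theorem}[The largest die
  (informal version of Theorem~\ref{thm:unequal})]\label{thm:intro-unequal}
We have \(f(n)=e^{(1/2+o(1))n}\).
\end{theorem}

Both theorems remain true if we ask only that, in every subset of the dice,
each die is equally likely to come first (Corollary~\ref{cor:weaker}).

\paragraph{A two-die example.}
The dice \(\{1,4\}\) and \(\{2,3\}\) are permutation-fair.  Listing the owners
of the labels gives the string \(1221\).  Replace letter \(i\) by
\(x_i=1+X_i\), where the \(X_i\) do not commute and every monomial with a
repeated variable is zero.  Then
\[
  x_1x_2x_2x_1=1+2X_1+2X_2+2X_1X_2+2X_2X_1=\exp(2X_1+2X_2).
\]
In general, a string is fair exactly when its product is
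\(\exp(\sum_i c_iX_i)\).  The \(x_i\) are invertible, so we may also consider
\emph{signed strings}, in which inverses are allowed.  For instance,
\[
  \exp(2X_1+2X_2)=x_1^2x_2^2\,\bigl(x_2x_1x_2^{-1}x_1^{-1}\bigr)^2 .
\]
This expression does not describe dice, but it is easier to generalize: a
commutator repairs the error of a naive string.

\paragraph{The construction.}
We first find signed solutions whose length is within a subexponential
factor of the number of faces.  We then remove the inverses.  The main tool
is an identity that distributes an arbitrary signed string among the gaps of
a long periodic string, in small pieces and with no error.  Each piece then
merges with the period that follows it.  Using this identity in
\(O(\log n)\) rounds, we show that a subexponential power of a signed
solution is represented by an ordinary string.  This gives
Theorem~\ref{thm:intro-unequal}.

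Taking a power multiplies the face counts, and
Theorem~\ref{thm:intro-equal} leaves no room for an extra factor.  There we
take the exponent to be the product of the primes between \(0.9n\) and \(n\).
These primes matter only for very long patterns, and the resulting error is
small enough to be absorbed.

\paragraph{Roadmap.}
Section~\ref{sec:prelim} sets up the algebra.  Section~\ref{sec:signed}
constructs short signed strings, and Section~\ref{sec:positive} removes the
inverses.  Section~\ref{sec:sizes} proves the two theorems, and
Section~\ref{sec:weaker} discusses weaker notions of fairness and what
remains open.  The only substantial outside results we use are the prime
number theorem and the sunflower lemma.

\subsection{Related work}

The closest work is~\cite{ghr}.  Its construction inserts one die at a time
by a quadrature rule and pays a polynomial factor for each die.  We use its
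string formulation and its lower bound, but our construction is different.
Ford, Grime, Harshbarger, and Pollock~\cite{ford} and Purcell~\cite{purcell}
give constructions for few players; see~\cite{ghr} for the history.

Babson et al.~\cite{babson} and Turvey~\cite{turvey} study all the laws that
arise from ranking independent random variables.  These laws form a set of
dimension asymptotic to \(e(n-1)!\)~\cite{turvey}.  Our dice have far fewer
faces than this parameter count would suggest.

The group generated by the \(x_i\) is Milnor's reduced free
group~\cite{milnor}, written in its Magnus expansion, and the
letter-by-letter factorization in Lemma~\ref{lem:factor} is familiar from
link homotopy~\cite{habegger-lin}.  Powers of deep elements of a nilpotent
group are known to have short words~\cite{osin}.
Corollary~\ref{cor:distortion} is a version of that fact with explicit
dependence on \(n\).  For qualitative results on submonoids of nilpotent
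groups, see Shafrir~\cite{shafrir}.

Our cancellation identity starts from the classical pigeonhole solution of
the Prouhet--Tarry--Escott problem~\cite[Sec.~21.9]{hardy-wright}.  The idea
of iterating such solutions to reach high order at quasi-polynomial cost
appears in work of Dud\'ik and Schulman~\cite{dudik-schulman} on strings with
equal subsequence counts.  Error cancellation by products of rescaled copies
is also the basis of high-order splitting formulas, from
Suzuki~\cite{suzuki} to the recent construction of Murota, Dai, and
Koczor~\cite{murota}.  For general operators, such formulas need negative
steps beyond order two~\cite{sheng,suzuki}.  We escape this obstruction
because our patterns contain no repeated letter.  Finally, the plan of
solving a signed problem first and then absorbing the negative part is
borrowed from design theory~\cite{wilson,keevash}.

\section{Permutation-fair strings as group elements}\label{sec:prelim}

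Throughout, \(n\geq2\), \([n]=\{1,\ldots,n\}\), and logarithms are natural.
For a vector \(t\) and a set \(S\subseteq[n]\), write
\(t^S=\prod_{i\in S}t_i\), and put \(\|t\|=\max(1,|t_1|,\ldots,|t_n|)\).
The letter \(K\) denotes a factor of the form
\[
  K=\exp\bigl(C\sqrt n\log n\bigr),
\]
where the absolute constant \(C\) may grow from one occurrence to the next.

\subsection{Signatures}

As in~\cite[Sec.~2]{ghr}, we encode dice by the string \(s\) over \([n]\)
whose \(j\)-th letter names the die with the \(j\)-th smallest label.  Every
string containing all \(n\) letters arises in this way.  A \emph{pattern} is
a string of distinct letters, and \(C_\pi(s)\) counts the subsequences of
\(s\) equal to the pattern \(\pi\).

Let \(A\) be the \(\Q\)-algebra of noncommutative polynomials in
\(X_1,\ldots,X_n\), modulo all monomials with a repeated variable.  It has
one basis monomial \(X_\pi\) for each pattern \(\pi\).  The \emph{support} of
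\(X_\pi\) is the set of letters of \(\pi\).  Let \(J^k\) be the ideal spanned
by the monomials of degree at least \(k\), and let \((X_i)\) be the ideal
spanned by those containing \(X_i\).  Thus \(J^{n+1}=0\) and \((X_i)^2=0\).

Put \(x_i=1+X_i\), so that \(x_i^m=1+mX_i\) for all \(m\in\Z\).  The
\emph{signature} of a string \(s=s_1\cdots s_\ell\) is
\[
  x_{s_1}\cdots x_{s_\ell}=\sum_\pi C_\pi(s)X_\pi .
\]
For a vector \(c\) of positive integers, define
\(E(c)=\exp(c_1X_1+\cdots+c_nX_n)\).

\begin{lemma}\label{lem:signature}
A string represents permutation-fair dice with face counts \(c\) if and only
if its signature is \(E(c)\).
\end{lemma}

\begin{proof}
The coefficient of \(X_i\) in a signature is the number of faces of die
\(i\).  If \(\pi\) has support \(S\), then \(C_\pi(s)/c^S\) is the
probability that the dice in \(S\) appear in the order \(\pi\).  The full
order is uniform exactly when all these probabilities equal \(1/|S|!\).  The
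coefficient of \(X_\pi\) in \(E(c)\) is \(c^S/|S|!\), which proves the claim.
\end{proof}

Call \(c\) \emph{admissible} if, for every prime \(p\leq n\), at most \(p-1\)
of its entries are not divisible by \(p\).  By the next lemma, the face
counts of permutation-fair dice are admissible, as observed
in~\cite[Sec.~4.1]{ghr}.

\begin{lemma}\label{lem:admissible}
The numbers \(c^S/|S|!\), \(S\subseteq[n]\), are all integers if and only if
\(c\) is admissible.
\end{lemma}

\begin{proof}
If \(p\) entries are prime to \(p\), their index set gives a noninteger.
Conversely, let \(c\) be admissible, let \(|S|=k\), and let \(p\leq k\) be
prime.  At least \(k-p+1\) factors of \(c^S\) are divisible by \(p\).  The
exponent of \(p\) in \(k!\) is at most \((k-1)/(p-1)\), and this is at most
\(k-p+1\) because \((p-2)(k-p)\geq0\).
\end{proof}

\subsection{Signed strings and scalings}

Let \(G\) be the group generated by \(x_1,\ldots,x_n\), and let
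\(G^+\subseteq G\) be the set of signatures of ordinary strings.  We call the
elements of \(G^+\) \emph{positive}.  Our task is to show that \(E(c)\) is
positive.

The \emph{length} \(|g|\) of \(g\in G\) is the least number of factors
\(x_i^{\pm1}\) in a product equal to \(g\).  The coefficients of
\(X_1,\ldots,X_n\) in \(g\) are its \emph{exponent sums}.  Their total is at
most \(|g|\), with equality when \(g\) is positive.

We will repeatedly use two cases in which multiplication becomes addition:
\begin{equation}\label{eq:additive}
\begin{aligned}
  (1+u)(1+u')&=1+u+u' &&\text{if }u,u'\in(X_i),\\
  (1+u)(1+u')&\equiv1+u+u'\pmod{J^{2k}} &&\text{if }u,u'\in J^k.
\end{aligned}
\end{equation}
In the same two senses, \((1+u)^{-1}\) is \(1-u\).  For \(g\in G\), the
linear map \(z(u)=gug^{-1}\) satisfies
\begin{equation}\label{eq:raise}
  (z-1)J^k\subseteq J^{k+1}.
\end{equation}

For \(t\in\Z^n\), the \emph{scaling} \(\theta_t\) is the algebra endomorphism
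with \(X_i\mapsto t_iX_i\).  It multiplies each monomial with support \(S\)
by \(t^S\).  Since \(\theta_t(x_i)=x_i^{t_i}\), it maps \(G\) into itself, and
\begin{equation}\label{eq:scale-length}
  |\theta_t(g)|\leq\|t\|\,|g|.
\end{equation}

\section{The first step: short signed strings}\label{sec:signed}

\subsection{The cost of a weight function}

A \emph{weight function} \(w\) assigns a rational number to every
\(S\subseteq[n]\).  For \(u\in A\), let \(w\cdot u\) be obtained by
multiplying each monomial with support \(S\) by \(w(S)\).  For integer-valued
\(w\), define
\[
  \cost(w)=\min\Bigl\{\sum_j\|t^{(j)}\|\;:\;
    w(S)=\sum_j\pm\bigl(t^{(j)}\bigr)^S\text{ for all }S,
    \ t^{(j)}\in\Z^n\Bigr\}.
\]
Such a representation exists by M\"obius inversion, since
\(\ind{S\subseteq P}=t^S\) when \(t\) is the indicator vector of \(P\).  Cost
is subadditive, and multiplying \(w\) by \(S\mapsto t^S\) multiplies its cost
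by at most \(\|t\|\).

\begin{lemma}\label{lem:apply}
Let \(1+u\in G\), and let \(w\) be integer-valued.  There is \(h\in G\) with
\(|h|\leq\cost(w)\,|1+u|\) such that \(h=1+w\cdot u\) if \(u\in(X_i)\) for
some \(i\), and \(h\equiv1+w\cdot u\pmod{J^{2k}}\) if \(u\in J^k\).
\end{lemma}

\begin{proof}
Take \(h=\prod_j\theta_{t^{(j)}}(1+u)^{\pm1}\) for a cheapest representation
of \(w\), and use \eqref{eq:additive} and~\eqref{eq:scale-length}.
\end{proof}

Put \(r=\lceil\sqrt n\,\rceil\).  The next lemma shares a large coefficient
among several letters.

\begin{lemma}[Sharing a coefficient]\label{lem:share}
Let \(1\leq q\leq r\) and \(\lambda\in\Z\), and let \(P\subseteq[n]\) have
size \(q\).  The functions \(\lambda\ind{S=P}\) and
\(\lambda\ind{|S|\geq q}\) both have cost at most \(K|\lambda|^{1/q}\).
\end{lemma}

\begin{proof}
We may assume \(\lambda\geq1\).  Let \(W\) be disjoint from \(P\), and let
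\((a_i)_{i\in P}\) be integers.  For \(P'\subseteq P\), let \(t(P')\) have
entries \(a_i\) on \(P'\), entries \(1\) on \(W\), and zeros elsewhere.
Inclusion--exclusion gives
\[
  \sum_{P'\subseteq P}(-1)^{|P\setminus P'|}\,t(P')^S
  =\Bigl(\prod_{i\in P}a_i\Bigr)\ind{P\subseteq S\subseteq P\cup W}.
\]
In base \(\beta=\lfloor\lambda^{1/q}\rfloor+1\), the number \(\lambda\) has at
most \(q\) digits.  It is therefore a sum of \(q\) products, each of \(q\)
integers from \([0,\beta]\).  Hence
\(\lambda\ind{P\subseteq S\subseteq P\cup W}\) has cost at most
\(q2^{q+1}\lambda^{1/q}\).

Taking \(W=\varnothing\) proves the first claim.  For the second, take
\(W=\{i:i>\max P\}\) and sum over the at most \(n^r\) choices of \(P\).  A set
of size at least \(q\) is counted exactly once, when \(P\) consists of its
\(q\) smallest elements.
\end{proof}

In particular, since \(n^{O(n)/r}\leq K\),
\begin{equation}\label{eq:cheap}
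  \cost\bigl(\lambda\,\ind{|S|\geq r}\,t^S\bigr)\leq K\|t\|
  \qquad\text{whenever }|\lambda|\leq n^{O(n)}.
\end{equation}

Fix a partition of \([n]\) into blocks \(B_1,\ldots,B_r\) of size at most
\(r\); empty blocks are allowed.  The \emph{type} of \(S\) is the vector
\((|S\cap B_1|,\ldots,|S\cap B_r|)\).  Put \(D=(r!)^r=n^{O(n)}\).

\begin{definition}
Let \(R\geq1\).  A weight function \(w\) is \emph{\(R\)-bounded} if it is
integer-valued, depends only on the type of \(S\), and satisfies
\(w(\varnothing)=0\) and \(|w(S)|\leq R^{|S|}\).  It is \emph{divisible} if
\(D\mid w(S)\) whenever \(|S|\geq r\).
\end{definition}

\begin{proposition}\label{prop:cost}
An \(R\)-bounded function has cost at most \(K(R+2^n)\).  If it is also
divisible, it has cost at most \(KR\).
\end{proposition}

\begin{proof}
Suppose first that \(w\) is divisible.  There are at most \(K\) sets of size
less than \(r\).  By Lemma~\ref{lem:share}, the part of \(w\) supported on
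them costs at most \(KR\).

Now fix a type \((k_1,\ldots,k_r)\) with \(k=\sum_jk_j\geq r\), and let
\(\chi\) be the indicator of the sets of this type.  Lagrange interpolation
at \(0,\ldots,r\) gives, for \(0\leq b\leq r\) and with \(0^0=1\),
\[
  r!\,x^b=\sum_{a=0}^r a^b\,(-1)^{r-a}\binom ra
    \prod_{\substack{0\leq a'\leq r\\a'\neq a}}(x-a').
\]
Comparing coefficients of \(x^{k_j}\) expresses \(r!\,\ind{b=k_j}\) as a
combination of the \(a^b\), with integer coefficients of absolute value at
most \(2^r(r+1)!\).  Put \(b=|S\cap B_j|\) and multiply over the blocks.  We
obtain
\[
  D\chi(S)=\sum_t m_t\,t^S,
\]
with at most \((r+1)^r\leq K\) terms, integers \(|m_t|\leq n^{O(n)}\), and
\(\|t\|\leq r\).

Write the value of \(w\) on this type as
\(\pm D\sum_{\ell\geq0}\varepsilon_\ell2^{\ell k}\), with digits
\(0\leq\varepsilon_\ell<2^k\).  Only indices with \(2^\ell\leq R\) are
needed, and
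\[
  w(S)\chi(S)=\pm\sum_\ell\sum_t
    \varepsilon_\ell m_t\,\ind{|S|\geq r}\,(2^\ell t)^S .
\]
By~\eqref{eq:cheap}, this costs at most \(K\sum_\ell2^\ell\leq KR\).  Summing
over the at most \((r+1)^r\) types proves the second claim.

For general \(w\), round each value with \(|S|\geq r\) toward zero to a
multiple of \(D\).  The rounded function is \(R\)-bounded and divisible.  The
remainder \(w_0\) vanishes for \(|S|<r\) and satisfies \(|w_0|<D\).  M\"obius
inversion gives integers \(|m_P|\leq2^nD\) with
\[
  w_0(S)=\sum_{P\subseteq[n]}m_P\,\ind{|S|\geq r}\,\ind{S\subseteq P}.
\]
Each of these \(2^n\) terms costs at most \(K\), again by~\eqref{eq:cheap}.
\end{proof}

\begin{corollary}[Short powers]\label{cor:distortion}
Let \(1\leq k\leq n\), \(u\in J^k\), \(1+u\in G\), and \(\lambda\in\Z\).
There is \(h\in G\) with
\[
  h\equiv1+\lambda u\pmod{J^{2k}},\qquad
  |h|\leq K|\lambda|^{1/k}\,|1+u|.
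\]
\end{corollary}

\begin{proof}
Assume \(\lambda\neq0\).  By Lemma~\ref{lem:apply}, we need a function of
cost at most \(K|\lambda|^{1/k}\) that equals \(\lambda\) whenever
\(|S|\geq k\).  For \(k\leq r\), use Lemma~\ref{lem:share}.  For \(k>r\),
write \(\lambda=\lambda_0+\lambda_1\) with \(|\lambda_0|<D\),
\(D\mid\lambda_1\), and \(|\lambda_1|\leq|\lambda|\), and take
\[
  \lambda_0\ind{|S|\geq r}+\lambda_1\ind{|S|\geq k}.
\]
The first term is covered by~\eqref{eq:cheap}.  The second is divisible and
\(|\lambda|^{1/k}\)-bounded.
\end{proof}

\subsection{Signed strings for the exponential}

Write \(\ad(a)u=au-ua\), and put
\[
  Y_i=\sum_{k\geq0}\ad(X_1+\cdots+X_{i-1})^kX_i\in(X_i).
\]

\begin{lemma}[Factorization]\label{lem:factor}
Let \(w_c(S)=c^S/|S|!\) for nonempty \(S\), and \(w_c(\varnothing)=0\).  Then
\[
  E(c)=(1+w_c\cdot Y_n)(1+w_c\cdot Y_{n-1})\cdots(1+w_c\cdot Y_1).
\]
\end{lemma}

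\begin{proof}
Put \(a=\sum_{j<i}c_jX_j\) and \(\xi=c_iX_i\).  Terms containing \(\xi\) twice
vanish, so
\[
  e^{a+\xi}=e^a+\sum_{j,\ell\geq0}\frac{a^j\xi a^\ell}{(j+\ell+1)!}
  =e^a+\int_0^1e^{sa}\,\xi\,e^{(1-s)a}\,ds.
\]
Consequently
\[
  e^{a+\xi}e^{-a}=1+\sum_{k\geq0}\frac{\ad(a)^k\xi}{(k+1)!}
  =1+w_c\cdot Y_i,
\]
and the product telescopes.
\end{proof}

\begin{proposition}[Signed solutions]\label{prop:signed}
If \(w\) is \(R\)-bounded, then \(1+w\cdot Y_i\) lies in \(G\) and has length
at most \(K(R+2^n)\).  If \(w\) is also divisible, the length is at most
\(KR\).
\end{proposition}

\begin{proof}
Let \(U=x_1\cdots x_{i-1}\) and \(z(u)=UuU^{-1}\).  For \(u\in J^k\), we have
\[
  (z-1)u\equiv\ad(X_1+\cdots+X_{i-1})u\pmod{J^{k+2}}.
\]
Hence \(Y_i\) and \((z-1)^kX_i\) have the same component of degree \(k+1\).
Expanding \((z-1)^k\) in each degree gives
\[
  w\cdot Y_i=\sum_{s=0}^{n-1}w_s\cdot z^sX_i,\qquad
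  w_s(S)=(-1)^{|S|-1-s}\binom{|S|-1}{s}w(S),
\]
where \(w_s(\varnothing)=0\).  Each \(w_s\) is \(2R\)-bounded, and it is
divisible if \(w\) is.  The element \(1+z^sX_i=U^sx_iU^{-s}\) has length at
most \(2n^2\), and \(z^sX_i\in(X_i)\).  Apply Lemma~\ref{lem:apply} and
Proposition~\ref{prop:cost} for each \(s\), and multiply the results
using~\eqref{eq:additive}.
\end{proof}

\subsection{The error of a power}

Repeating an approximate solution \(N\) times repeats its error.  The next
lemma shows that the leading terms of the accumulated error can be corrected
by a signed string whose length is sublinear in \(N\).

\begin{lemma}\label{lem:power-error}
Let \(1\leq d\leq k\leq n\), \(g\in G\), \(\phi\in J^k\), and \(N\geq1\).
Suppose that \(m\) is a positive integer dividing
\(\binom N1,\ldots,\binom Nd\), and that \(1+m\phi\in G\).  Then there is
\(y\in G\) with
\[
  \bigl((1+\phi)g\bigr)^N\equiv yg^N\pmod{J^{k+d}},\qquad
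  |y|\leq KN^{d/k}\bigl(|g|+|1+m\phi|\bigr).
\]
\end{lemma}

\begin{proof}
Let \(z(u)=gug^{-1}\).  By \eqref{eq:additive} and~\eqref{eq:raise}, modulo
\(J^{k+d}\) we have
\[
  \bigl((1+\phi)g\bigr)^Ng^{-N}=\prod_{s=0}^{N-1}(1+z^s\phi)
  \equiv1+\sum_{s=0}^{N-1}z^s\phi
  \equiv1+\sum_{j=0}^{d-1}\binom N{j+1}(z-1)^j\phi.
\]
Expand the last sum as \(\sum_{s<d}\lambda_sz^s\phi\).  The integers
\(\lambda_s\) are multiples of \(m\) and satisfy
\(|\lambda_s|\leq\sum_{j<d}2^jN^{j+1}\leq(2N)^d\).
Corollary~\ref{cor:distortion}, applied to \(m\phi\) and \(\lambda_s/m\),
gives \(h_s\in G\) with \(h_s\equiv1+\lambda_s\phi\pmod{J^{2k}}\) and
\(|h_s|\leq KN^{d/k}|1+m\phi|\).  Take \(y=\prod_{s<d}g^sh_sg^{-s}\).
\end{proof}

\section{The second step: removing inverses}\label{sec:positive}

Put
\[
  H=10^4n^{10},\qquad \nu=\lceil\log_2(n+1)\rceil,\qquad
  T=H^\nu,\qquad Q=10nT^3 .
\]
Both \(T\) and \(Q\) are \(\exp(O(\log^2n))\).

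\subsection{A cancellation identity}

\begin{lemma}[Equal power sums]\label{lem:pte}
There are pairwise disjoint sets
\(\Sigma_0,\ldots,\Sigma_n\subseteq\{0,\ldots,H-1\}\), with
\(0\in\Sigma_0\), such that \(\sum_{\sigma\in\Sigma_\ell}p(\sigma)\) is
independent of \(\ell\) for every polynomial \(p\) of degree at most \(2n\).
\end{lemma}

\begin{proof}
Let \(m=10n^2\), so that \(H=m^4n^2\).  The \(j\)-th power sum of an
\(m\)-subset of \(\{0,\ldots,H-1\}\) is less than \(H^{j+1}\).  The power sums
of degrees \(1,\ldots,2n\) thus take at most \(H^{2n^2+3n}\leq H^{m/2}\) joint
values.  Some value is shared by at least
\[
  \binom Hm H^{-m/2}\geq\Bigl(\frac{\sqrt H}{m}\Bigr)^m=(mn)^m>m!\,n^m
\]
subsets.  The sunflower lemma~\cite{erdos-rado} states that any family of
more than \(m!\,n^m\) sets of size \(m\) has \(n+1\) members whose pairwise
intersections all coincide.  Delete this common intersection.  The remaining
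sets are disjoint and nonempty, and they have equal power sums in degrees
\(0,\ldots,2n\).  Translate them so that their least element is \(0\), and
renumber.
\end{proof}

We also need scalings that cancel one another.  Let
\(t^{[0]}=(1,\ldots,1)\).  For \(\ell\in[n]\), let
\[
  t^{[\ell]}=\bigl(1,\ldots,1,\,-(n-\ell+1),\,0,\ldots,0\bigr),
\]
with the negative entry in position \(\ell\).  If \(S\) is nonempty with
largest element \(j\), then \((t^{[\ell]})^S\) equals \(1\) for \(\ell=0\) and
for \(\ell>j\).  It equals \(-(n-j+1)\) for \(\ell=j\), and it vanishes
otherwise.  Therefore
\begin{equation}\label{eq:cancel}
  \sum_{\ell=0}^n\bigl(t^{[\ell]}\bigr)^S=0\qquad(S\neq\varnothing).
\end{equation}
This will replace the taking of inverses, which reverses the order of a
string.

Let \(\widehat A\supseteq A\) be the algebra of noncommutative polynomials in
\(X_1,\ldots,X_n,Z\), modulo monomials that repeat some \(X_i\) or have total
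degree greater than \(n\).  The new variable \(Z\) may repeat.  Extend
\(\theta_t\) to \(\widehat A\) by fixing \(Z\).  Let \(\I_k\) be the ideal
spanned by the monomials containing at least \(k\) of the \(X_i\), so that
\(\I_{n+1}=0\).

Call a polynomial \(\Phi(\tau)\) with coefficients in \(\widehat A\)
\emph{tame} if, for every \(j\), its component of total degree \(j\) has
degree at most \(2j\) in \(\tau\).  Products, scalings, and shifts of
\(\tau\) preserve tameness.  A tame polynomial has degree at most \(2n\) in
\(\tau\).

\begin{lemma}[Cancellation]\label{lem:cancellation}
Let \(\Phi\) be tame, with values in \(1+\I_1\).  There are integers
\(1\leq\tau_1<\cdots<\tau_b<T\) and vectors
\(t^{(1)},\ldots,t^{(b)}\in\Z^n\) with \(\|t^{(j)}\|\leq T\) such that
\[
  \Phi(0)\;\theta_{t^{(1)}}\bigl(\Phi(\tau_1)\bigr)\cdots
  \theta_{t^{(b)}}\bigl(\Phi(\tau_b)\bigr)=1 .
\]
\end{lemma}

\begin{proof}
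Let \(\Sigma=\Sigma_0\cup\cdots\cup\Sigma_n\), and put
\(t(\sigma)=t^{[\ell]}\) for \(\sigma\in\Sigma_\ell\).  Starting from
\(\Phi_0=\Phi\), define tame polynomials
\[
  \Phi_{j+1}(\tau)=\prod_{\sigma\in\Sigma}
    \theta_{t(\sigma)}\bigl(\Phi_j(\tau+\sigma H^j)\bigr),
\]
with the factors in increasing order of \(\sigma\).

Suppose that \(\Phi_j=1+u\), where \(u\) has values in \(\I_k\) and
\(k\geq1\).  By Lemma~\ref{lem:pte}, the sum
\(\bar u(\tau)=\sum_{\sigma\in\Sigma_\ell}u(\tau+\sigma H^j)\) does not depend
on \(\ell\).  Every monomial of \(\bar u\) contains some \(X_i\), so
\eqref{eq:cancel} gives
\[
  \Phi_{j+1}(\tau)\equiv1+\sum_{\ell=0}^n\theta_{t^{[\ell]}}
    \bigl(\bar u(\tau)\bigr)=1\pmod{\I_{2k}}.
\]
By induction, \(\Phi_j\) has values in \(1+\I_{2^j}\).  Hence
\(\Phi_\nu=1\).

Now expand \(\Phi_\nu(0)\) into scaled values of \(\Phi\).  The arguments are
the numbers \(\sum_{j<\nu}\sigma_jH^j\) with digits \(\sigma_j\in\Sigma\),
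and they occur in increasing order.  Each scaling vector is a coordinatewise
product of \(\nu\) vectors \(t^{[\ell]}\), so its norm is at most
\(n^\nu\leq T\).  Since \(0\in\Sigma_0\), the first factor is \(\Phi(0)\),
unscaled.
\end{proof}

We apply the lemma to a family that moves the pieces of a signed string apart
along a periodic background.

\begin{proposition}[Spreading]\label{prop:spread}
Let \(V,y_1,\ldots,y_m\in G\), where \(m\geq1\), and let
\(y=(y_1\cdots y_m)^{-1}\).  For every integer \(N>2mT^2\), we can write
\[
  yV^N=u_0V\,u_1V\cdots u_{N-1}V,
\]
where each \(u_p\) is either \(1\) or of the form \(\theta_t(y_j)\) with
\(\|t\|\leq T\).
\end{proposition}

\begin{proof}
Put \(v=1+Z\) and \(p_j(\tau)=m\tau^2+j\tau\), and consider
\[
  \Phi(\tau)=\prod_{j=1}^m v^{p_j(\tau)}\,y_j\,v^{-p_j(\tau)}.
\]
This polynomial is tame because \(v^p=\sum_{k\leq n}\binom pkZ^k\).  It has
values in \(1+\I_1\), and \(\Phi(0)=y^{-1}\).  For integers
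\(1\leq\tau<T\), we have
\[
  0<p_1(\tau)<\cdots<p_m(\tau)<p_1(\tau+1),\qquad p_m(\tau)\leq2mT^2.
\]
Scalings fix \(v\).  Lemma~\ref{lem:cancellation} therefore expresses \(y\) as
a product of factors \(v^p\theta_t(y_j)v^{-p}\) with \(\|t\|\leq T\), in which
the exponents \(p\) are strictly increasing and less than \(N\).  Filling the
unused exponents with \(u_p=1\), we get
\[
  yv^N=\Bigl(\prod_{p=0}^{N-1}v^pu_pv^{-p}\Bigr)v^N
  =u_0v\,u_1v\cdots u_{N-1}v.
\]
Finally, apply the homomorphism \(\widehat A\to A\) that fixes \(A\) and sends
\(Z\) to \(V-1\).  It is well defined because \((X_i)^2=0\) and
\(J^{n+1}=0\).
\end{proof}

\subsection{Absorbing strings}

\begin{definition}
Let \(\rho\geq0\).  An element \(V\in G\) \emph{absorbs \(\rho\)} if \(yV\) is
positive for every \(y\in G\) with \(|y|\leq\rho\).
\end{definition}

If \(V\) absorbs \(\rho\), then \(V\) is positive, and \(VV'\) absorbs
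\(\rho\) for every positive \(V'\).  Moreover, \(yV\) absorbs \(\rho-|y|\)
whenever \(|y|\leq\rho\).

\begin{lemma}[Absorption]\label{lem:absorb}
Let \(V_0=x_1^Tx_2^T\cdots x_n^T\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every \(N\geq1\), the element \(V_0^N\) absorbs \(N/Q\).
\item If \(V\) absorbs \(\rho\geq Q\) and \(N\geq Q\), then \(V^N\) absorbs
  \(N\rho/Q\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), put \(h_i=x_1^T\cdots x_{i-1}^T\) and
\(h_i'=x_{i-1}^T\cdots x_1^T\), for \(1\leq i\leq n+1\).  Since
\(h_iX_ih_i^{-1}\in(X_i)\), there is an algebra endomorphism \(\alpha\) of
\(A\) with \(\alpha(x_i)=h_ix_ih_i^{-1}\).  Induction on \(i\) gives
\(\alpha(h_i')=h_i\).  Consequently,
\[
  V_0=\alpha(h_{n+1}'),\qquad x_i=\alpha\bigl((h_i')^{-1}x_ih_i'\bigr).
\]
Let \(1\leq|y|\leq N/Q\).  Then \(y=\alpha(y')\), where \((y')^{-1}\) is a
product of \(m\leq2nT|y|\) factors \(x_i^{\pm1}\).  We have \(2mT^2<N\).  Apply
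Proposition~\ref{prop:spread} to these factors and to \(V=h_{n+1}'\), and then
apply \(\alpha\).  This writes \(yV_0^N\) as a product of elements
\[
  \alpha(x_i^a)V_0
  =x_1^T\cdots x_{i-1}^T\,x_i^{T+a}\,x_{i+1}^T\cdots x_n^T,
  \qquad |a|\leq T,
\]
all of which are positive.

For (ii), let \(1\leq|y|\leq N\rho/Q\).  Cut a shortest signed string for
\(y^{-1}\) into \(m\leq1+2T|y|/\rho\) pieces of length at most \(\rho/T\).
Then
\[
  2mT^2\leq2T^2+\frac{4T^3N}{Q}<N .
\]
In Proposition~\ref{prop:spread}, every \(u_p\) has length at most \(\rho\),
by~\eqref{eq:scale-length}.  Thus every factor \(u_pV\) is positive.
\end{proof}

\subsection{Large powers are positive}

The absorbing capacity of \(V^N\) grows linearly in \(N\), while the
correction in Lemma~\ref{lem:power-error} grows more slowly.  We can
therefore afford the correction and repeat the process.

\begin{theorem}[Positive powers]\label{thm:powers}
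Let \(\mu,\kappa\geq1\).  Suppose that every exponent sum of \(g\in G\) is at
least \(\mu\), and that \(|g|\leq\kappa\mu\).  There is an integer
\[
  N_0\leq\exp\Bigl(O\bigl(\sqrt n\log^2n+\log\kappa\log n\bigr)\Bigr)
\]
such that \(g^N\) absorbs \(N\mu/N_0\) for every \(N\geq N_0\).  In
particular, these powers are positive.
\end{theorem}

\begin{proof}
Put \(k_1=2\) and \(k_{j+1}=k_j+\lceil k_j/2\rceil\).  Let \(q=O(\log n)\) be
the first index with \(k_q>n\).  In this proof, fix \(K\) to be the factor
from Lemma~\ref{lem:power-error}, and set
\[
  L=\Bigl\lceil\bigl(3K\kappa(2Q)^{q+2}\bigr)^3\Bigr\rceil,\qquad
  \rho_j=\frac{L^j\mu}{(2Q)^{j+1}},\qquad N_0=L^{q+1}.
\]
Since \(Q^{q+2}=\exp(O(\log^3n))\), the number \(N_0\) has the stated size.
Also \(L\geq Q\), and \(\rho_j\geq Q\) for \(1\leq j\leq q\).  We construct
\(V_1,\ldots,V_q\in G\) such that
\begin{equation}\label{eq:invariant}
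  V_j\equiv g^{L^j}\pmod{J^{k_j}}
  \qquad\text{and}\qquad V_j\text{ absorbs }\rho_j .
\end{equation}

To obtain \(V_1\), start with \(V_0^{\lfloor L\mu/T\rfloor}\) and append
letters until the exponent sums equal those of \(g^L\).  Then
\(V_1\equiv g^L\pmod{J^2}\).  By Lemma~\ref{lem:absorb}(i), \(V_1\) absorbs
\(L\mu/(2TQ)\geq\rho_1\).

Suppose that \(V_j\) has been constructed and \(j<q\).  Write
\(g^{L^j}=(1+\phi)V_j\), so that \(\phi\in J^{k_j}\) and \(1+\phi\in G\).  The
element \(V_j\) is positive and has the same exponent sums as \(g^{L^j}\).
Hence
\[
  |V_j|\leq|g^{L^j}|\leq L^j\kappa\mu,\qquad |1+\phi|\leq2L^j\kappa\mu.
\]
Apply Lemma~\ref{lem:power-error} to \(V_j\) and \(\phi\), with \(m=1\),
\(N=L\), \(k=k_j\), and \(d=\lceil k_j/2\rceil\leq2k_j/3\).  It gives
\(y\in G\) with
\[
  g^{L^{j+1}}\equiv yV_j^L\pmod{J^{k_{j+1}}},\qquad
  |y|\leq3K\kappa L^{j+2/3}\mu\leq\rho_{j+1}.
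\]
By Lemma~\ref{lem:absorb}(ii), \(V_j^L\) absorbs
\(L\rho_j/Q=2\rho_{j+1}\).  Thus \(V_{j+1}=yV_j^L\)
satisfies~\eqref{eq:invariant}.

Since \(k_q>n\), we end with \(V_q=g^{L^q}\).  Given \(N\geq N_0\), write
\(N=N'L^q+N''\) with \(0\leq N''<L^q\).  Then \(N'\geq L\) and
\(N'L^q\geq N/2\).  By Lemma~\ref{lem:absorb}(ii), \(V_q^{N'}\) absorbs
\[
  \frac{N'\rho_q}{Q}\geq\frac{N\mu}{(2Q)^{q+2}}\geq\frac{3\kappa N\mu}{L}.
\]
On the other hand, \(|g^{N''}|\leq L^q\kappa\mu\leq\kappa N\mu/L\).  Therefore
\(g^N=g^{N''}V_q^{N'}\) absorbs \(2\kappa N\mu/L\geq N\mu/N_0\).
\end{proof}

\section{Optimal sizes of permutation-fair dice}\label{sec:sizes}

We use the prime number theorem in the form
\(\vartheta(x)=\sum_{p\leq x}\log p=(1+o(1))x\).  All sums and products over
\(p\) run over primes.

\subsection{Equal-sided dice}

\begin{theorem}\label{thm:equal}
There is \(n_0\) such that, for every \(n\geq n_0\) and every positive integer
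\(F\), there are \(n\) permutation-fair dice with \(F\) faces each if and only
if \(n\#\mid F\).
\end{theorem}

\begin{proof}
Write \(E(F)\) for \(E(F,\ldots,F)\).  Necessity follows from
Lemmas~\ref{lem:signature} and~\ref{lem:admissible}.  Since
\(E(jF)=E(F)^j\), it remains to show that \(E(n\#)\) is positive for large
\(n\).  Put \(k_0=\lfloor0.9n\rfloor\) and
\[
  M=\prod_{p\leq k_0}p=e^{(0.9+o(1))n},\qquad
  N=\prod_{k_0<p\leq n}p=e^{(0.1+o(1))n}.
\]
Then \(E(n\#)=E(M)^N\).  For large \(n\), we have \(M\geq2^n\) and
\(N\leq2^{k_0}\).

\emph{An approximation to \(E(M)\).}
The element \(E(M)\) does not have integer coefficients, but it does in
degrees up to \(k_0\).  Split its weight function \(M^{|S|}/|S|!\) as
\(w'+w''\), where \(w'\) is supported on \(1\leq|S|\leq k_0\) and \(w''\) on
\(|S|>k_0\).  Every prime divides \(|S|!\) fewer than \(|S|\) times, and a
prime greater than \(k_0\) divides it at most once.  Hence \(w'\) and
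\(Nw''\) are integer-valued, and both are \(2M\)-bounded.  Put
\[
  g_i=1+w'\cdot Y_i,\qquad \phi_i=w''\cdot Y_i\in J^{k_0+1}.
\]
By Proposition~\ref{prop:signed}, the elements \(g_i\) and \(1+N\phi_i\) lie
in \(G\) and have length at most \(K(2M+2^n)\leq KM\).

Let \(g=g_n\cdots g_1\) and \(h_i=g_n\cdots g_{i+1}\), with \(h_n=1\).  All
exponent sums of \(g\) equal \(M\), and \(|g|\leq KM\).  By
Lemma~\ref{lem:factor} and~\eqref{eq:additive}, and because
\(J^{2k_0+2}=0\),
\[
  E(M)=(1+\phi_n)g_n\cdots(1+\phi_1)g_1=(1+\phi)g,\qquad
  \phi=\sum_{i=1}^nh_i\phi_ih_i^{-1}.
\]
Similarly, \(1+N\phi=\prod_ih_i(1+N\phi_i)h_i^{-1}\) lies in \(G\) and has
length at most \(KM\).

\emph{The error of the \(N\)-th power.}
Take \(k=k_0+1\) and \(d=n-k_0\leq k/2\).  Every \(1\leq j\leq d\) is coprime
to \(N\), so the identity \(j\binom Nj=N\binom{N-1}{j-1}\) shows that
\(N\mid\binom Nj\).  Thus Lemma~\ref{lem:power-error} applies with \(m=N\).
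Since \(k+d=n+1\), its congruence is an equality:
\[
  E(n\#)=\bigl((1+\phi)g\bigr)^N=yg^N,\qquad
  y\in G,\quad |y|\leq KN^{1/2}M.
\]

\emph{Absorbing the error.}
Apply Theorem~\ref{thm:powers} to \(g\), with \(\mu=M\) and \(\kappa=K\).  Both
\(K\) and \(N_0\) are \(e^{o(n)}\), whereas \(N\) is exponential.  For large
\(n\), we therefore have \(N\geq N_0\) and \(KN^{1/2}M\leq NM/N_0\).  Hence
\(yg^N\) is positive, and Lemma~\ref{lem:signature} gives the dice.
\end{proof}

\subsection{Dice of different sizes}

Put
\[
  \Lambda(n)=\frac1n\sum_{p\leq n}(n-p+1)\log p
  =\frac1n\sum_{j=1}^n\vartheta(j)=\Bigl(\frac12+o(1)\Bigr)n.
\]

\begin{theorem}\label{thm:unequal}
For every \(n\geq2\),
\[
  \Lambda(n)\leq\log f(n)\leq\Lambda(n)+O\bigl(\sqrt n\log^2n\bigr).
\]
\end{theorem}

\begin{proof}
The lower bound is the argument of~\cite{ghr}.  In an admissible vector, each
prime \(p\leq n\) divides at least \(n-p+1\) entries.  Thus
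\(\prod_ic_i\geq e^{n\Lambda(n)}\), and the largest entry is at least
\(e^{\Lambda(n)}\).

For the upper bound, we distribute the primes evenly among the blocks
\(B_1,\ldots,B_r\).  Start with \(b_1=\cdots=b_r=1\).  For each prime
\(p\leq n\) in turn, leave the \(\lfloor(p-1)/r\rfloor\) largest of these
numbers unchanged, breaking ties arbitrarily, and multiply the others by
\(p\).  Only the smaller numbers grow, so the ratio of any two remains at
most \(n\).  Since \(0\leq r^2-n<2r\), we have
\[
  \frac1r\Bigl\lfloor\frac{p-1}r\Bigr\rfloor
  \geq\frac{p-1}{r^2}-\frac1r\geq\frac{p-1}n-\frac3r.
\]
It follows that
\[
  \log\max_jb_j\leq\log n+\frac1r\sum_{j=1}^r\log b_j
  \leq\log n+\Lambda(n)+\frac{3\vartheta(n)}r
  =\Lambda(n)+O(\sqrt n).
\]

Put \(c_i'=b_j\) for \(i\in B_j\).  The blocks skipped by \(p\) contain at
most \(p-1\) letters, so \(c'\) is admissible.  Let \(c=r!\,c'\) and
\(R=\max_ic_i\).  For nonempty \(S\),
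\[
  w_c(S)=(r!)^{|S|}\,\frac{(c')^S}{|S|!}.
\]
By Lemma~\ref{lem:admissible}, this function is \(R\)-bounded and divisible.
Lemma~\ref{lem:factor} and Proposition~\ref{prop:signed} give \(E(c)\in G\)
and \(|E(c)|\leq KR\).  The exponent sums of \(E(c)\) are the \(c_i\), which
are at least \(R/n\).  Apply Theorem~\ref{thm:powers} with \(\mu=\min_ic_i\)
and \(\kappa=nK\).  It shows that \(E(N_0c)=E(c)^{N_0}\) is positive for some
\(N_0=\exp(O(\sqrt n\log^2n))\).  Therefore
\[
  \log f(n)\leq\log\bigl(N_0\,r!\,\max_jb_j\bigr)
  \leq\Lambda(n)+O\bigl(\sqrt n\log^2n\bigr).\qedhere
\]
\end{proof}

The total number of faces lies between \(\max_ic_i\) and \(n\max_ic_i\), so
its minimum is also \(e^{(1/2+o(1))n}\).

\section{Weaker notions of fairness}\label{sec:weaker}

In the terminology of~\cite[Sec.~5]{ghr}, dice are \emph{hereditarily
go-first fair} if, in every nonempty subset, each die has the same chance of
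showing the smallest label.  They are \emph{hereditarily place fair} if the
same holds for every rank.  For large \(n\), these weaker requirements do not
allow smaller equal-sided dice.

\begin{corollary}\label{cor:weaker}
Theorems~\ref{thm:equal} and~\ref{thm:unequal} remain true when permutation
fairness is replaced by hereditary go-first fairness or by hereditary place
fairness.
\end{corollary}

\begin{proof}
Permutation fairness implies hereditary place fairness, which implies
hereditary go-first fairness.  Thus the constructions apply.  Conversely, if
each of \(p\) dice comes first with probability \(1/p\), then \(p\) divides
the product of their face counts.  Hence hereditarily go-first-fair dice have
admissible face counts, and this is all that the lower bounds use.
\end{proof}

In particular, for large \(n\) the bound of \(2n^{n-2}\) faces for equal-sided
place-fair dice in~\cite{ghr} improves to \(n\#\).

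\begin{remark}[What remains open]
We have not estimated \(n_0\), and our argument gives nothing for a practical
number of players.  For example, it does not decide whether five
permutation-fair dice with \(30\) faces each exist; the smallest equal-sided
set reported in~\cite{ghr} has \(60\).  For dice of different sizes, we
determine the exponential rate of \(f(n)\) but not its exact value.  It would
be interesting to know whether there is a constant \(C\) such that every
admissible vector with \(\min_ic_i\geq C^n\) is realized by permutation-fair
dice.
\end{remark}

\end{document}
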